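\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Small critical digraphs, without matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Stehl\'ik's theorem that a
  $k$-vertex-critical digraph with a connected complement has at least
  $2k-1$ vertices. The proof repeats a single recolouring step along a walk
  in the complement, and uses neither matchings nor alternating paths.
\end{abstract}
\maketitle

\section{Introduction}

All digraphs in this note are finite and loopless. A set of vertices of a
digraph $G$ is \emph{acyclic} if the subdigraph it induces has no directed
cycle. The \emph{dichromatic number} $\chi(G)$, introduced by
Neumann-Lara~\cite{NL82}, is the least number of acyclic sets into which
$V(G)$ can be partitioned. We call $G$ \emph{$k$-vertex-critical} if
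$\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$. The \emph{complement}
$\overline G$ has the same vertices as $G$, and its arcs are the ordered pairs
of distinct vertices that are not arcs of $G$. Adjacency, walks and
connectivity in $\overline G$ refer to its underlying undirected graph.

In answer to a question of Bang-Jensen, Bellitto, Schweser and
Stiebitz~\cite{BJBSS20}, Stehl\'ik~\cite{Ste19} deduced the following result
from the Gallai--Edmonds Theorem. Our aim is to prove it directly from the
definitions.

\begin{theorem}[Stehl\'ik]
  \label{thm:main}
  No $k$-vertex-critical digraph with at most $2k-2$ vertices has a connected
  complement.
\end{theorem}

The undirected case is due to Gallai~\cite{Gal63b}, and was reproved by
Molloy~\cite{Mol99} and by Stehl\'ik~\cite{Ste03}. The last of these proofs
needs no matching theory, and Stiebitz, Storch and Toft~\cite{SST16} extended
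its method to hypergraphs; see~\cite[Section~5]{PSS19} for the history. The
shortest earlier proof of Theorem~\ref{thm:main} known to us is that of
Seb\H{o}~\cite{Seb19}, which applies to all hereditary hypergraphs. It
compares colourings with fewest singleton classes on the components of their
union, reduces to classes of size at most $2$ by induction along alternating
paths, and finishes with Gallai's lemma on factor-critical
graphs~\cite{Gal63a}.

Our proof needs none of these three steps. As in~\cite{Ste03}, the goal is an
optimal colouring with just one singleton class. We observe that any vertex can
be made a singleton without creating other new singletons, and we do this for
each vertex in turn along a walk in $\overline G$. The observation is proved by
taking an optimal solution that overlaps a given one as much as possible, a
standard device found, for instance, in the proof of the Tutte--Berge formula
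in~\cite[Section~24.1]{Sch03}. The argument applies verbatim to undirected
graphs, with independent sets in place of acyclic sets. Since the walk may end
at any vertex, it also recovers the theorem of~\cite{Ste03} that the one
singleton class can be prescribed.

\section{The proof}

Let $G$ be a $k$-vertex-critical digraph. By a \emph{$k$-colouring} we mean a
partition $\mathcal P$ of $V(G)$ into $k$ non-empty acyclic sets, called its
\emph{classes}. We write
\[
  S(\mathcal P)=\big\{x\in V(G):\{x\}\in\mathcal P\big\}.
\]
No two vertices of $S(\mathcal P)$ are adjacent in $\overline G$: two such
vertices would form an acyclic set, and merging their classes would give
$\chi(G)<k$.

The following lemma is our only tool.

\begin{lemma}
  \label{lem:step}
  For every $k$-colouring $\mathcal P$ and every vertex $v$ of $G$, there is a
  $k$-colouring $\mathcal Q$ such that
  $v\in S(\mathcal Q)\subseteq S(\mathcal P)\cup\{v\}$.
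\end{lemma}

\begin{proof}
  Since $\chi(G-v)<k=\chi(G)$, some $k$-colouring has $\{v\}$ as a class.
  Among all such $k$-colourings, let $\mathcal Q$ have the most classes in
  common with $\mathcal P$.

  Suppose that $\{x\}\in\mathcal Q\setminus\mathcal P$ for some $x\neq v$, and
  let $X$ be the class of $\mathcal P$ containing $x$; thus
  $X\notin\mathcal Q$. Modify $\mathcal Q$ by moving all the vertices of $X$
  into the class $\{x\}$. This class becomes $X$ and the others can only
  shrink, so all classes remain acyclic. No class becomes empty, because
  $\chi(G)=k$; in particular, $\{v\}$ is still a class. Every class common to
  $\mathcal P$ and $\mathcal Q$ is disjoint from $X$, and is therefore
  unchanged. But $X$ is now a further common class, contrary to the choice of
  $\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that $\overline G$ is connected, and let $v_1,\ldots,v_m$ be a walk
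  in $\overline G$ that visits every vertex at least once. Starting from any
  $k$-colouring $\mathcal P_0$, apply Lemma~\ref{lem:step} repeatedly to obtain
  $k$-colourings $\mathcal P_1,\ldots,\mathcal P_m$ with
  \begin{equation}
    \label{eq:step}
    v_i\in S(\mathcal P_i)\subseteq S(\mathcal P_{i-1})\cup\{v_i\}
    \qquad\text{for } 1\leq i\leq m.
  \end{equation}

  Consider any vertex $x\neq v_m$, and let $j<m$ be the last index with
  $v_j=x$. In $\overline G$, the vertex $x$ is adjacent to
  $v_{j+1}\in S(\mathcal P_{j+1})$, so $x\notin S(\mathcal P_{j+1})$. As the
  walk never returns to $x$, it follows from~\eqref{eq:step} that
  $x\notin S(\mathcal P_m)$. Hence $\{v_m\}$ is the only singleton class of
  $\mathcal P_m$, and $G$ has at least $1+2(k-1)=2k-1$ vertices.
\end{proof}

\end{document}
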